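\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Dissections and $\gamma$-nonnegativity]{Unimodular Dissections, $\gamma$-nonnegativity, and Lecture Hall Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
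Hibi, Olsen and Tsuchiya conjectured that every $s$-lecture hall simplex has a unimodular triangulation.
We prove that every $s$-lecture hall simplex, and every $s$-lecture hall order polytope, has a unimodular dissection.
This is the conjectured statement without the requirement that the simplices meet face to face, and it holds in all dimensions with no condition on $s$.
In particular, these polytopes have unimodular covers and the integer Carath\'eodory property.
We then show that the $h^\ast$-polynomial of an $s$-lecture hall order polytope is $\gamma$-nonnegative whenever it is symmetric, with $\gamma$-coefficients given by a peak statistic.
The same formula proves the $\gamma$-nonnegativity conjecture of Br\"and\'en and Leander for all sign-ranked posets.
We also give the combinatorial proof of $\gamma$-nonnegativity for $s$-derangement polynomials requested by Gustafsson and Solus.
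\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec: introduction}
Let $n\geq1$, write $[n]:=\{1,\ldots,n\}$, and let $s=(s_1,\ldots,s_n)$ be a sequence of positive integers.
The {\bf $s$-lecture hall simplex} is
\[
P_n^s:=\left\{x\in\R^n \,:\, 0\leq\frac{x_1}{s_1}\leq\cdots\leq\frac{x_n}{s_n}\leq1\right\}.
\]
Replacing the chain of inequalities by a partial order gives the $s$-lecture hall order polytopes of Br\"and\'en and Leander \cite{BL16}.
The Ehrhart theory of these polytopes contains many classical permutation statistics.
The $h^\ast$-polynomial of $P_n^s$ generalizes the Eulerian polynomial \cite{SS12}, its local $h^\ast$-polynomial generalizes the derangement polynomial \cite{GS20}, and both are real-rooted for every $s$ \cite{GS20,SV15}.
Two problems have guided the attempts to explain and extend these facts.

The first problem is to decompose $P_n^s$ into unimodular simplices.
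Hibi, Olsen and Tsuchiya conjectured that it always has a unimodular triangulation \cite{HOT18}.
Gustafsson and Solus pointed to such triangulations as a way to connect their work with the theory of subdivisions \cite[Section 6]{GS20}.
The constructions in \cite{BBKSZ16,BS20,CJP25,HOT18} all require consecutive entries of $s$ to be arithmetically related.
For arbitrary $s$, the strongest result in this direction that we know of is the integer decomposition property, due to Br\"and\'en and Solus \cite{BS20}.
Our first main result is that every $s$-lecture hall order polytope is a union of unimodular simplices with disjoint interiors.
The proof is a Euclidean algorithm that cuts a lecture hall simplex into at most three smaller ones.
We do not prove that the pieces can be made to meet face to face, so the conjecture itself remains open.

The second problem is to find out which distributional properties survive the passage from chains to posets.
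Real-rootedness does not survive, even when all $s_i$ equal $1$ \cite{Ste07}.
Br\"and\'en and Leander found a large family of posets and sequences whose Eulerian polynomials are symmetric, and they conjectured that these polynomials are $\gamma$-nonnegative, hence unimodal \cite{BL16}.
Gustafsson and Solus proved unimodality for the naturally labeled members of this family that have a unique minimal element, and for reflexive $s$-lecture hall order polytopes \cite{GS20}.
Our second main result proves the conjecture in full.
It also gives $\gamma$-nonnegativity for every Gorenstein $s$-lecture hall order polytope.

Section~\ref{sec: preliminaries} collects the definitions and the earlier work on both problems.
In Section~\ref{sec: dissections} we construct the dissections (Theorem~\ref{thm: dissection}), and in Section~\ref{sec: gamma} we prove the formula for the $\gamma$-coefficients (Theorem~\ref{thm: gamma}).
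Section~\ref{sec: applications} contains applications to integer decompositions, triangulations, the conjecture of Br\"and\'en and Leander, and $s$-derangement polynomials.

\section{Unimodular decompositions and lecture hall polytopes}
\label{sec: preliminaries}

\subsection{Triangulations, dissections and covers}
\label{subsec: decompositions}
All polytopes in this paper are full-dimensional lattice polytopes in $\R^n$.
A simplex $\conv(v_0,\ldots,v_n)$ is {\bf unimodular} if $v_1-v_0,\ldots,v_n-v_0$ is a basis of $\Z^n$.
A {\bf unimodular cover} of a polytope $Q$ is a finite set of unimodular simplices with union $Q$.
It is a {\bf unimodular dissection} if the interiors of the simplices are disjoint, and a {\bf unimodular triangulation} if any two of the simplices meet in a common face.

The polytope $Q$ has the {\bf integer decomposition property} if, for all $k\geq1$, each lattice point of $kQ$ is a sum of $k$ lattice points of $Q$.
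It has the {\bf integer Carath\'eodory property} if such a sum can always be found with at most $n+1$ distinct summands.
In the list
\begin{center}
unimodular triangulation, \ unimodular dissection, \ unimodular cover,\\
integer Carath\'eodory property, \ integer decomposition property,
\end{center}
each property implies the next.
The last one implies none of the others \cite{BG99,BGHMW99}.
See \cite{HPPS21} for a survey, and for the definitions of regular and flag triangulations.

\begin{conjecture}
\label{conj: HOT}
\cite[Conjecture 5.2]{HOT18}
Every $s$-lecture hall simplex has a unimodular triangulation.
\end{conjecture}

Triangulations were constructed for $s=(1,2,\ldots,n)$ in \cite{BBKSZ16}, under divisibility conditions on consecutive entries in \cite{HOT18}, and for $0\leq s_{i+1}-s_i\leq1$ in \cite{BS20}.
Caicedo, Juhnke and Poullot \cite{CJP25} treat sequences that first decrease and then increase, with the larger of two consecutive entries congruent to $0$ or $1$ modulo the smaller.
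They also treat dilations and joins of these simplices.

\subsection{Lecture hall order polytopes}
\label{subsec: order polytopes}
Let $P=([n],\preceq)$ be a poset.
We write $i\lessdot j$ if $j$ covers $i$, and in that case we set $\epsilon(i,j):=1$ if $i<j$ and $\epsilon(i,j):=-1$ if $i>j$.
The poset is {\bf naturally labeled} if $\epsilon$ is identically $1$.
For $k\in\Z$, consider the system
\begin{equation}
\label{eqn: system}
\begin{aligned}
x_i&\geq0 && \mbox{for $i$ minimal},\\
x_i&\leq ks_i && \mbox{for $i$ maximal},\\
x_i/s_i&\leq x_j/s_j && \mbox{for $i\lessdot j$ with $\epsilon(i,j)=1$},\\
x_i/s_i&< x_j/s_j && \mbox{for $i\lessdot j$ with $\epsilon(i,j)=-1$}.
\end{aligned}
\end{equation}
Let $E(k)$ be its number of integer solutions, so that $E(k)=0$ for $k<0$.
The {\bf $(P,s)$-Eulerian polynomial} \cite{BL16} is defined by
\[
\sum_{k\geq0}E(k)z^k=\frac{A_{(P,s)}(z)}{(1-z)^{n+1}}.
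\]
When $P$ is naturally labeled, the real solutions of \eqref{eqn: system} for $k=1$ form the {\bf $s$-lecture hall order polytope} $O(P,s)$.
This is the image of the order polytope of $P$ under the map
\[
D_s(y):=(s_1y_1,\ldots,s_ny_n),
\]
so by \cite{S86} the inequalities in \eqref{eqn: system} correspond exactly to its facets.
In this case $A_{(P,s)}(z)=h^\ast(O(P,s);z)$, where the {\bf $h^\ast$-polynomial} of a polytope $Q$ is
\[
h^\ast(Q;z):=(1-z)^{n+1}\sum_{k\geq0}|kQ\cap\Z^n|z^k.
\]

A polynomial is {\bf $\gamma$-nonnegative} if it equals $\sum_{0\leq j\leq d/2}\gamma_jz^j(1+z)^{d-2j}$ for some $d$ and some $\gamma_j\geq0$.
Its coefficients are then symmetric and unimodal.
A polytope $Q$ is {\bf Gorenstein of index $r$} if $rQ$ contains a lattice point at lattice distance one from every facet, and it is {\bf reflexive} if this holds with $r=1$.
The polynomial $h^\ast(Q;z)$ is symmetric with respect to its degree if and only if $Q$ is Gorenstein \cite{DH97,S78}.

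The poset $P$ is {\bf sign-ranked} if there is a function $\rho:[n]\to\Z$ that vanishes on minimal elements and satisfies $\rho(j)-\rho(i)=\epsilon(i,j)$ whenever $i\lessdot j$.
For naturally labeled posets this means that $P$ is ranked.
If $\rho\geq0$ and $s=\rho+1$, then $A_{(P,s)}(z)$ is symmetric \cite[Theorem 4.2]{BL16}.

\begin{conjecture}
\label{conj: BL}
\cite[Conjecture 5.3]{BL16}
If $P$ is sign-ranked with nonnegative rank function $\rho$, and $s=\rho+1$, then $A_{(P,s)}(z)$ is $\gamma$-nonnegative.
\end{conjecture}

Br\"and\'en and Leander remark that the method of \cite{B04} handles rank functions with values in $\{0,1\}$.
Further cases follow from real-rootedness, which is known for ordinal sums of antichains with $s$ constant on each summand \cite[Theorem 5.2]{BL16} and for rooted forests \cite{JM26}.

\section{Unimodular Dissections}
\label{sec: dissections}
In this section we dissect $P_n^s$ by induction on its volume.
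To recognize the pieces, we need a description of lecture hall simplices that does not refer to coordinates.
Throughout, we set $s_0:=1$ and $s_{n+1}:=1$.

\begin{definition}
\label{def: type}
A lattice simplex with ordered vertices $(v_0,\ldots,v_n)$ has {\bf type $s$} if there is a basis $b_1,\ldots,b_n$ of $\Z^n$ such that
\[
v_i-v_{i-1}=s_ib_i\qquad\mbox{for all $i\in[n]$}.
\]
\end{definition}

The simplex $P_n^s$ has type $s$, with vertices $v_i=(0,\ldots,0,s_{i+1},\ldots,s_n)$.
A simplex of type $s$ has normalized volume $s_1\cdots s_n$, so a simplex of type $(1,\ldots,1)$ is unimodular.

The next lemma cuts the edge $v_{i-1}v_i$ at two points.
The point nearer to $v_{i-1}$ is chosen to suit the \emph{following} edge, and the point nearer to $v_i$ is chosen to suit the \emph{preceding} edge.
The middle piece then runs along the edge backwards.

\begin{lemma}
\label{lem: trisection}
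Let $\Delta=(v_0,\ldots,v_n)$ have type $s$, with basis $b_1,\ldots,b_n$, and let $i\in[n]$.
Let $\alpha$ and $\beta$ be integers such that
\begin{equation}
\label{eqn: admissible}
0\leq\alpha\leq\beta\leq s_i,\qquad s_{i+1}\mid s_i-\alpha,\qquad s_{i-1}\mid\beta.
\end{equation}
Set $p:=v_{i-1}+\alpha b_i$ and $q:=v_{i-1}+\beta b_i$.
Form three ordered simplices from $\Delta$ by replacing the pair $(v_{i-1},v_i)$ with
\[
(v_{i-1},p),\qquad (q,p),\qquad (q,v_i),
\]
and discard those with a repeated vertex.
The remaining simplices have disjoint interiors and union $\Delta$.
Their types are obtained from $s$ by replacing $s_i$ with $\alpha$, $\beta-\alpha$ and $s_i-\beta$, respectively.
\end{lemma}

\begin{proof}
The points $v_{i-1},p,q,v_i$ lie in this order on an edge of $\Delta$.
Since $\Delta$ is the join of this edge with the opposite face, the simplices dissect $\Delta$.

Each of the three pairs has the form $(v_{i-1}+\lambda b_i,\;v_i-\mu b_i)$, where $(\lambda,\mu)$ equals
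\[
(0,\,s_i-\alpha),\qquad(\beta,\,s_i-\alpha),\qquad(\beta,\,0),
\]
respectively.
In each case $s_{i-1}\mid\lambda$ and $s_{i+1}\mid\mu$.
The only differences of consecutive vertices that change are those with indices $i-1$, $i$ and $i+1$.
They become
\[
s_{i-1}\Bigl(b_{i-1}+\frac{\lambda}{s_{i-1}}b_i\Bigr),\qquad
(s_i-\lambda-\mu)\,b_i,\qquad
s_{i+1}\Bigl(b_{i+1}+\frac{\mu}{s_{i+1}}b_i\Bigr),
\]
where the first is absent if $i=1$ and the last is absent if $i=n$.
A basis remains a basis if we add integer multiples of $b_i$ to its other members, or change the sign of $b_i$.
Hence the new type is obtained by replacing $s_i$ with $|s_i-\lambda-\mu|$, which equals $\alpha$, $\beta-\alpha$ and $s_i-\beta$ in the three cases.
\end{proof}

The two divisibility conditions in \eqref{eqn: admissible} concern different points, so they never conflict.
We only need the points to occur in the right order, and this can be arranged at a largest entry of $s$.

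\begin{lemma}
\label{lem: euclid}
Suppose that $m:=\max(s_1,\ldots,s_n)\geq2$, and let $i$ be the largest index with $s_i=m$.
Let $\alpha$ be the least positive integer congruent to $m$ modulo $s_{i+1}$, and let $\beta$ be the largest multiple of $s_{i-1}$ that is at most $m$.
Then
\[
0<\alpha\leq m/2<\beta\leq m.
\]
In particular, \eqref{eqn: admissible} holds, and $\alpha$, $\beta-\alpha$ and $m-\beta$ are all less than $m$.
\end{lemma}

\begin{proof}
By the choice of $i$ we have $\alpha\leq s_{i+1}<m$.
So $m-\alpha$ is a positive multiple of $s_{i+1}$, which gives $m-\alpha\geq s_{i+1}\geq\alpha$.
Since $s_{i-1}\leq m$, we also have $\beta\geq s_{i-1}>m-\beta$.
\end{proof}

A polytope is {\bf alcoved} if it is defined by integer upper and lower bounds on the coordinates $y_i$ and on the differences $y_i-y_j$ \cite{LP07}.
Order polytopes are alcoved.

\begin{theorem}
\label{thm: dissection}
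For every sequence $s$ of positive integers, $P_n^s$ has a unimodular dissection.
More generally, $D_s(Q)$ has a unimodular dissection for every alcoved polytope $Q\subset\R^n$.
In particular, so does every $s$-lecture hall order polytope.
\end{theorem}

\begin{proof}
We show by induction on $s_1\cdots s_n$ that every simplex of type $s$ has a unimodular dissection.
If the product is $1$, the simplex is unimodular.
Otherwise, Lemmas~\ref{lem: trisection} and~\ref{lem: euclid} dissect it into simplices whose types have smaller products.
Dissecting each of these by induction proves the claim.

The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ cut an alcoved polytope $Q$ into integer translates of the simplices
\[
\{y\in\R^n\,:\,0\leq y_{\pi_1}\leq\cdots\leq y_{\pi_n}\leq1\},
\]
where $\pi$ is a permutation of $[n]$.
The image of such a translate under $D_s$ has type $(s_{\pi_1},\ldots,s_{\pi_n})$, so the claim applies to each piece.
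\end{proof}

\begin{example}
\label{ex: triangle}
Let $s=(2,3)$, so that $v_0=(2,3)$, $v_1=(0,3)$ and $v_2=(0,0)$.
Lemma~\ref{lem: euclid} gives $i=2$, $\alpha=1$ and $\beta=2$.
The three pieces are
\[
\bigl((2,3),(0,3),(0,2)\bigr),\qquad\bigl((2,3),(0,1),(0,2)\bigr),\qquad\bigl((2,3),(0,1),(0,0)\bigr).
\]
Each has type $(2,1)$.
Halving their first edges yields six unimodular triangles.
\end{example}

\begin{remark}
[On the role of the path]
\label{rmk: path}
It matters that the stretched edges in Definition~\ref{def: type} form a path.
If they form a star, even the integer decomposition property can fail.
For example, let $Q=\{x\in\R^3_{\geq0}: x_1/2+x_2/3+x_3/5\leq1\}$.
The point $(1,2,4)$ lies in $2Q$, but it is not a sum of two lattice points of $Q$.
Simplices of type $s$ are lattice analogues of orthoschemes, and Lemma~\ref{lem: trisection} may be compared with Coxeter's trisection of a three-dimensional orthoscheme \cite{C89}, although the cuts are different.
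\end{remark}

\section{A Formula for the $\gamma$-coefficients}
\label{sec: gamma}
We now turn to the second problem.
The following condition covers both the Gorenstein polytopes $O(P,s)$ and the pairs in Conjecture~\ref{conj: BL}, as we will check in subsection~\ref{subsec: BL}.

\begin{definition}
\label{def: sign-gorenstein}
Let $r\in\Z$.
The pair $(P,s)$ is {\bf sign-Gorenstein of index $r$} if there is a vector $c\in\Z^n$ such that $c_i=1$ for all minimal $i$, $c_i=rs_i-1$ for all maximal $i$, and
\[
\frac{c_j}{s_j}-\frac{c_i}{s_i}=\frac{\epsilon(i,j)}{\lcm(s_i,s_j)}\qquad\mbox{whenever $i\lessdot j$}.
\]
\end{definition}

Fix such a pair.
Let $L:=\lcm(s_1,\ldots,s_n)$, and for $i\in[n]$ let $\eta_i:=i/(3nL)$ and
\[
G_i:=\frac{2\Z+c_i}{s_i},\qquad
S_i:=\{g\pm\eta_i\,:\,g\in G_i\},\qquad
\Theta_i:=S_i\cap(0,1).
\]
Since $G_i\subset\frac1L\Z$, every point of $S_i$ has distance exactly $\eta_i$ from $\frac1L\Z$.
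So the sets $S_i$ are pairwise disjoint and contain no integers, and each point of $S_i$ has a unique expression $g\pm\eta_i$.
The sets $G_i$ and $S_i$ are invariant under $y\mapsto-y$ and $y\mapsto y+2$.
It follows that $|\Theta_i|=s_i$ and that
\begin{equation}
\label{eqn: orbits}
S_i=\bigsqcup_{\theta\in\Theta_i}(2\Z\pm\theta).
\end{equation}
Let $\W(P,s)$ be the set of words $w=\theta_{\pi_1}\cdots\theta_{\pi_n}$, where $\pi_1\cdots\pi_n$ is a linear extension of $P$ and $\theta_i\in\Theta_i$ for all $i$.

Given $\delta\in\{0,1\}$ and a word $w=w_1\cdots w_n$ with distinct letters in $(0,1)$, set $w_0:=0$ and $w_{n+1}:=\delta$.
An index $i\in[n]$ is a {\bf peak} if $w_{i-1}<w_i>w_{i+1}$, and a {\bf valley} if $w_{i-1}>w_i<w_{i+1}$.
Let $\pk_\delta(w)$ be the number of peaks.
For $N\in\Z$, let $\Omega(w;N)$ be the number of sequences
\[
0<y_1<\cdots<y_n<N\qquad\mbox{with $y_i\in2\Z\pm w_i$ for all $i\in[n]$}.
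\]
The next lemma is a form of the generating function for enriched order polynomials, due to Stembridge \cite{Ste97} for $\delta=0$ and to Petersen \cite{P07} for $\delta=1$.
We include a proof in our notation.

\begin{lemma}
\label{lem: peaks}
If $p=\pk_\delta(w)$, then
\[
\sum_{M\in\Z}\Omega(w;2M+\delta)z^M=\frac{2^n z^p}{(1-z)^{n+1}}\left(\frac{1+z}{2}\right)^{n+1-\delta-2p}.
\]
\end{lemma}

\begin{proof}
Write $y_i=2a_i+u_i$ with $a_i\in\Z$ and $u_i=\pm w_i$.
Set $a_0:=0$, $u_0:=0$, $a_{n+1}:=M$ and $u_{n+1}:=\delta$.
For $0\leq i\leq n$ we have $0<|u_i-u_{i+1}|<2$.
So the inequality $2a_i+u_i<2a_{i+1}+u_{i+1}$ means that $a_{i+1}-a_i\geq0$ if $u_i<u_{i+1}$, and that $a_{i+1}-a_i\geq1$ if $u_i>u_{i+1}$.
In the latter case we call $i$ a descent of $u$.
Summing over the $n+1$ differences $a_{i+1}-a_i$, we find that the series equals
\[
\frac{1}{(1-z)^{n+1}}\sum_u z^{\des(u)},
\]
where $u$ runs over the $2^n$ choices of signs and $\des(u)$ is the number of descents.

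If $w_i>w_{i+1}$, then $i$ is a descent exactly when $u_i>0$.
If $w_i<w_{i+1}$, then $i$ is a descent exactly when $u_{i+1}<0$.
Hence the sum over $u$ is a product with one factor for each $i\in[n]$.
The factor is $2z$ at a peak, $2$ at a valley, and $1+z$ otherwise.
The sequence $w_0,\ldots,w_{n+1}$ begins by going up, and it ends by going up exactly when $\delta=1$.
So there are $p-1+\delta$ valleys, and the product is $2^{2p-1+\delta}z^p(1+z)^{n+1-\delta-2p}$.
\end{proof}

\begin{theorem}
\label{thm: gamma}
Let $(P,s)$ be sign-Gorenstein of index $r$.
Write $r=2t+\delta$ with $t\in\Z$ and $\delta\in\{0,1\}$, and set $d:=n+1-r$.
Then
\[
A_{(P,s)}(z)=\sum_{0\leq j\leq d/2}\gamma_jz^j(1+z)^{d-2j},
\qquad
\gamma_j=\frac{|\{w\in\W(P,s):\pk_\delta(w)=j+t\}|}{2^{d-2j}}.
\]
In particular, $A_{(P,s)}(z)$ is $\gamma$-nonnegative.
\end{theorem}

\begin{proof}
Fix $k\in\Z$ and let $N:=2k+r$.
The substitution $y_i=(2x_i+c_i)/s_i$ is a bijection from $\Z^n$ to $G_1\times\cdots\times G_n$.
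By Definition~\ref{def: sign-gorenstein}, it gives
\begin{equation}
\label{eqn: odd}
\begin{aligned}
y_i&=\frac{2x_i+1}{s_i} && \mbox{for $i$ minimal},\\
N-y_i&=\frac{2(ks_i-x_i)+1}{s_i} && \mbox{for $i$ maximal},\\
y_j-y_i&=\frac{2m_{ij}+\epsilon(i,j)}{\lcm(s_i,s_j)} && \mbox{for $i\lessdot j$},
\end{aligned}
\end{equation}
where $m_{ij}:=\lcm(s_i,s_j)(x_j/s_j-x_i/s_i)$ is an integer.
The last numerator is positive exactly when $m_{ij}\geq0$ if $\epsilon(i,j)=1$, and exactly when $m_{ij}>0$ if $\epsilon(i,j)=-1$.
So $x$ solves \eqref{eqn: system} if and only if all the left-hand sides in \eqref{eqn: odd} are positive.

All numerators in \eqref{eqn: odd} are odd.
Thus, at every point of $G_1\times\cdots\times G_n$, the left-hand sides have absolute value at least $1/L$.
Replacing each $y_i$ by $y_i\pm\eta_i$ changes them by at most $2/(3L)$, which does not affect their signs.
Therefore $2^nE(k)$ is the number of $y\in S_1\times\cdots\times S_n$ at which all the left-hand sides are positive.

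The coordinates of such a point are distinct.
So the positivity conditions say that $0<y_{\pi_1}<\cdots<y_{\pi_n}<N$ for a linear extension $\pi$ of $P$, which is then unique.
By \eqref{eqn: orbits},
\[
2^nE(k)=\sum_{w\in\W(P,s)}\Omega\bigl(w;2(k+t)+\delta\bigr)\qquad\mbox{for all $k\in\Z$}.
\]
Multiplying by $z^k$, summing over $k$, and applying Lemma~\ref{lem: peaks}, we obtain
\[
A_{(P,s)}(z)=\sum_{w\in\W(P,s)}z^{j(w)}\left(\frac{1+z}{2}\right)^{d-2j(w)},\qquad j(w):=\pk_\delta(w)-t.
\]
The exponent $d-2j(w)$ counts the indices that are neither peaks nor valleys, so it is nonnegative.
Hence every summand has nonnegative coefficients.
Since no negative power of $z$ occurs on the left, $j(w)\geq0$ for all $w$.
Collecting terms gives the formula.
\end{proof}

\begin{example}
\label{ex: gamma}
Let $P$ be the chain $1\prec2\prec3$ and let $s=(1,2,3)$.
Then $c=(1,3,5)$ and $r=2$, and
\[
\Theta_1=\{1-\eta_1\},\qquad
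\Theta_2=\{\tfrac12\pm\eta_2\},\qquad
\Theta_3=\{\tfrac13\pm\eta_3,\;1-\eta_3\}.
\]
Four words have one peak, and two words have two peaks.
So $A_{(P,s)}(z)=(1+z)^2+2z=1+4z+z^2$, the third Eulerian polynomial.

Next let $P$ have the relations $1\prec3$ and $2\prec3$, and let $s=(1,1,2)$.
This pair is given in \cite[Section 5.2]{GS20} as one that the methods of that paper do not reach.
Here $c=(1,1,3)$ and $r=2$.
There are four words, each with one peak, so $A_{(P,s)}(z)=(1+z)^2$.
\end{example}

\begin{remark}
\label{rmk: sign-graded}
For $s=(1,\ldots,1)$, Definition~\ref{def: sign-gorenstein} describes the sign-graded posets.
In that case $\gamma$-nonnegativity is a theorem of Br\"and\'en \cite{B04}, which strengthened the unimodality theorem of Reiner and Welker \cite{RW05}.
A translation of the lattice is also used in \cite[Section 4]{BL16} to prove symmetry.
The proof above translates by $c/2$, after which each coordinate can be reflected separately.
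\end{remark}

\section{Applications}
\label{sec: applications}
In the first two subsections we apply the results of Section~\ref{sec: dissections}.
The last two apply the theorem and the method of Section~\ref{sec: gamma}.

\subsection{Integer decompositions}
\label{subsec: caratheodory}
Our first corollary strengthens the integer decomposition property proved in \cite{BS20}.
An {\bf $s$-lecture hall partition} is a vector $x\in\Z^n$ with $0\leq x_1/s_1\leq\cdots\leq x_n/s_n$.

\begin{corollary}
\label{cor: caratheodory}
Every $s$-lecture hall order polytope has a unimodular cover and the integer Carath\'eodory property.
Moreover, every $s$-lecture hall partition is a nonnegative integer combination of $n$ lattice points of $P_n^s$ that form a basis of $\Z^n$.
\end{corollary}

\begin{proof}
The dissection in Theorem~\ref{thm: dissection} is a cover.
If $x\in kO(P,s)\cap\Z^n$, then $x/k$ lies in one of its simplices, say $\conv(v_0,\ldots,v_n)$.
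The vectors $(v_i,1)$ form a basis of $\Z^{n+1}$, so the coordinates of $(x,k)$ in this basis are nonnegative integers with sum $k$.

Now let $x$ be an $s$-lecture hall partition.
Then $x/k\in P_n^s$ for all large $k$, so some simplex in the dissection of $P_n^s$ contains $x/k$ for infinitely many $k$.
This simplex contains the origin, which is a vertex of $P_n^s$ and hence of the simplex.
Its other $n$ vertices form the required basis.
\end{proof}

A dissection can be turned into a partition by the half-open decomposition method \cite{KV08}.
A {\bf half-open simplex} is a simplex with some of its facets removed.
Two polytopes are {\bf equidecomposable} if they can be partitioned into finitely many relatively open simplices that correspond in pairs under affine automorphisms of $\Z^n$.

\begin{corollary}
\label{cor: half-open}
Every $s$-lecture hall order polytope $Q$ is a disjoint union of half-open unimodular simplices, and the coefficient of $z^j$ in $h^\ast(Q;z)$ counts those with $j$ facets removed.
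Consequently, two lecture hall order polytopes in $\R^n$ are equidecomposable if and only if they have the same $h^\ast$-polynomial.
\end{corollary}

\begin{proof}
Take a unimodular dissection of $Q$, and choose $\xi\in Q$ outside the facet hyperplanes of all its simplices.
From each simplex remove the facets whose hyperplanes separate it from $\xi$.
A point $x$ lies in the resulting half-open simplex if and only if $x+\tau(\xi-x)$ lies in its interior for all sufficiently small $\tau>0$.
For $x\in Q$ and small $\tau$, these points form a segment in $Q$ that meets no facet hyperplane.
So $x$ lies in exactly one of the half-open simplices.

A half-open unimodular simplex with $j$ facets removed contributes $z^j$ to $h^\ast(Q;z)$, and any two such simplices are related by an affine automorphism of $\Z^n$.
Hence equal $h^\ast$-polynomials give a matching of the pieces, and so of their relatively open faces.
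Conversely, equidecomposable polytopes have the same number of lattice points in every dilate.
\end{proof}

\subsection{Triangulations}
\label{subsec: triangulations}
When all simplices containing an edge cut it at the same points, Lemma~\ref{lem: trisection} produces a triangulation.
This proves Conjecture~\ref{conj: HOT} for a class of sequences that may rise and fall any number of times, such as $(2,3,2,3,\ldots)$ and $(1,2,\ldots,m,\ldots,2,1)$.

\begin{proposition}
\label{prop: triangulation}
Suppose that for each $i\in[n-1]$ either $|s_i-s_{i+1}|=1$ or $\min(s_i,s_{i+1})=1$.
Then $P_n^s$ has a regular, flag, unimodular triangulation.
\end{proposition}

\begin{proof}
Let $T$ be a triangulation of $P_n^s$ in which every maximal simplex has a type satisfying the hypothesis.
We start with $P_n^s$ itself.
Suppose that the largest entry $m$ of these types is at least $2$, and choose an edge of $T$ of lattice length $m$.

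Consecutive entries of each type are coprime, so an edge $v_iv_j$ with $j-i\geq2$ has lattice length $1$.
In every maximal simplex containing it, the chosen edge therefore has the form $v_{i-1}v_i$.
The neighboring entries of the type belong to $\{1,m-1\}$.
Thus $(\alpha,\beta)=(1,m-1)$ satisfies \eqref{eqn: admissible} in all these simplices, and the set of cut points does not depend on the orientation of the edge.

Subdivide $T$ stellarly at these points, which coincide if $m=2$.
By Lemma~\ref{lem: trisection}, the entry $m$ is replaced by $1$ or $m-2$ in each new simplex, so the hypothesis is preserved.
Each step increases the number of maximal simplices, which is at most $s_1\cdots s_n$.
So the process ends with a unimodular triangulation.
It is regular and flag, because stellar subdivisions of edges preserve both properties.
\end{proof}

\subsection{The conjecture of Br\"and\'en and Leander}
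\label{subsec: BL}
We now check the two cases of Definition~\ref{def: sign-gorenstein} announced above.

\begin{corollary}
\label{cor: BL}
Conjecture~\ref{conj: BL} is true.
In particular, $h^\ast(O(P,\rho+1);z)$ is unimodal for every naturally labeled ranked poset $P$ with rank function $\rho$.
\end{corollary}

\begin{proof}
Take $r=2$ and $c_i=2s_i-1$.
The condition at maximal elements holds by definition, and a minimal element has $s_i=1$ and $c_i=1$.
If $i\lessdot j$, then $s_j-s_i=\epsilon(i,j)$, so $s_i$ and $s_j$ are coprime and
\[
\frac{c_j}{s_j}-\frac{c_i}{s_i}=\frac{s_j-s_i}{s_is_j}=\frac{\epsilon(i,j)}{\lcm(s_i,s_j)}.
\]
Hence $(P,s)$ is sign-Gorenstein, and Theorem~\ref{thm: gamma} applies.
\end{proof}

\begin{corollary}
\label{cor: gorenstein}
For an $s$-lecture hall order polytope $Q$, the following are equivalent:
\begin{enumerate}
\item $h^\ast(Q;z)$ is symmetric with respect to its degree,
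\item $Q$ is Gorenstein,
\item $h^\ast(Q;z)$ is $\gamma$-nonnegative.
\end{enumerate}
\end{corollary}

\begin{proof}
We recalled in Section~\ref{sec: preliminaries} that (1) and (2) are equivalent, and (3) implies (1) because $h^\ast(Q;0)=1$.
Suppose that $Q=O(P,s)$ is Gorenstein of index $r$.
The lattice distances from a point $x$ to the facets of $rQ$ are $x_i$ for $i$ minimal, $rs_i-x_i$ for $i$ maximal, and $\lcm(s_i,s_j)(x_j/s_j-x_i/s_i)$ for $i\lessdot j$.
A lattice point at which they all equal $1$ is a vector $c$ as in Definition~\ref{def: sign-gorenstein}.
So (3) follows from Theorem~\ref{thm: gamma}.
\end{proof}

\subsection{$s$-Derangement polynomials}
\label{subsec: derangements}
Let $\widetilde{I_n^s}$ be the set of integer sequences $e=(e_0,\ldots,e_{n+1})$ such that $0\leq e_i<s_i$ for all $i$, and $e_i/s_i\neq e_{i+1}/s_{i+1}$ for $0\leq i\leq n$.
An index $0\leq i\leq n$ is a {\bf descent} of $e$ if $e_i/s_i>e_{i+1}/s_{i+1}$, and an {\bf ascent} otherwise.
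The {\bf $s$-derangement polynomial}
\[
d_n^s(z):=\sum_{e\in\widetilde{I_n^s}}z^{\des(e)}
\]
is the local $h^\ast$-polynomial of $P_n^s$ \cite[Section 3]{GS20}.
Gustafsson and Solus deduced its $\gamma$-nonnegativity from real-rootedness, and they asked for a combinatorial proof \cite[Section 6]{GS20}.
The sign changes used in Lemma~\ref{lem: peaks} provide one, through a group action in the spirit of Foata and Strehl \cite{FS74}.

Given $e\in\widetilde{I_n^s}$, set $u_i:=2e_i/s_i-1\in[-1,1)$.
A {\bf block} of $e$ is a maximal interval of $\{0,\ldots,n+1\}$ on which $|u_i|$ is constant.
We assign each index $0\leq i\leq n$ to the block containing $i$ if $|u_i|\geq|u_{i+1}|$, and to the block containing $i+1$ otherwise.
A block is {\bf active} if $0<|u_i|<1$ on it and an odd number of indices are assigned to it.
We call $e$ {\bf reduced} if the smallest index assigned to each active block is an ascent.

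\begin{theorem}
\label{thm: derangements}
We have $d_n^s(z)=\sum_j\gamma_jz^j(1+z)^{n+1-2j}$, where $\gamma_j$ is the number of reduced sequences in $\widetilde{I_n^s}$ with $j$ descents.
\end{theorem}

\begin{proof}
Suppose that the index $i$ is assigned to the block $B$, and recall that $u_i\neq u_{i+1}$.
If $i\in B$, then $i$ is a descent exactly when $u_i>0$.
If $i+1\in B$, then $i$ is a descent exactly when $u_{i+1}<0$.
The indices assigned to $B$ form an interval, and by these two rules they alternate between ascents and descents.

For an active block $B$, replace $e_i$ by $s_i-e_i$ for all $i\in B$.
This changes the sign of $u$ on $B$.
It preserves $\widetilde{I_n^s}$, the blocks and the assignment.
It exchanges ascents and descents among the indices assigned to $B$, and it does not affect the other indices.
These involutions commute.
So if $e$ has $a$ active blocks, its orbit has $2^a$ elements, exactly one of which is reduced.
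Starting from the reduced element, each involution adds one descent.
The orbit therefore contributes $z^j(1+z)^a$, where $j$ is the number of descents of its reduced element.

It remains to show that $a=n+1-2j$.
In the reduced element, each active block receives one more ascent than descents.
An inactive block with $0<|u_i|<1$ receives equally many of each.
A block with $u_i=0$ is a singleton and receives no indices.
The remaining blocks are singletons with $u_i=-1$.
Of these, $\{0\}$ receives one ascent, $\{n+1\}$ receives one descent, and all others receive one of each.
So the number of ascents is $j+a$, and $n+1=2j+a$.
\end{proof}

\section{Final Remarks}
\label{sec: final remarks}
We have shown that all $s$-lecture hall order polytopes have unimodular dissections, and that all Gorenstein ones have $\gamma$-nonnegative $h^\ast$-polynomials.
Several statements that regular unimodular triangulations were expected to provide therefore hold unconditionally.
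These include the integer Carath\'eodory property, a count of simplices for each coefficient of the $h^\ast$-polynomial, and unimodality in the Gorenstein case.
The last of these was the motivation for \cite[Conjecture 5.4]{BL16}.
That conjecture asks for a regular unimodular triangulation of $O(P,\rho+1)$, or of a polytope with the same Ehrhart polynomial, and we have not constructed one.

What separates Theorem~\ref{thm: dissection} from Conjecture~\ref{conj: HOT} is that the cut points depend on the neighboring entries of the type.
For $s=(5,7,5)$, the first step produces the types $(5,2,5)$, $(5,3,5)$ and $(5,2,5)$.
The first two pieces share their last edge.
Lemma~\ref{lem: euclid} cuts it at $(\alpha,\beta)=(1,4)$ in one piece and at $(1,3)$ in the other.
In higher dimensions such pieces share larger faces, and nothing in our construction forces them to induce the same subdivision there.
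One would like to know which unimodular triangulations of a facet of $P_n^s$ extend to the whole simplex.
On the other hand, Theorem~\ref{thm: dissection} shows that a counterexample to Conjecture~\ref{conj: HOT} could not be detected by any obstruction to unimodular covers or dissections.

\end{document}
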